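# Fine-tuning for an arbitrary bare potential in the Wilsonian effective action

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much fine-tuning a small vacuum expectation value $v$ requires in the Yukawa model with spontaneously broken chiral parity. The Wilsonian flow of the scalar potential is treated without expansion in the field or in the scalar couplings. The Yukawa coupling and the field normalisations run at one loop. For this flow we prove that the sensitivity of $v$ to each coefficient of the bare potential is at least a constant times

$$(\Lambda/v)^2\,[\ln(\Lambda/v)]^{\sigma},\qquad \sigma=\frac{17-\sqrt{145}}{30}\approx 0.165 .$$

Both exponents are sharp: the shift of the bare mass parameter which halves $v$ lies between two constant multiples of the inverse of this expression. The bare potential may be strongly coupled or non-polynomial and may have many minima. The constants do not depend on its shape at field values above $\Lambda/8\pi$. Thus, within this flow, no resummation of higher powers of the field changes the asymptotic amount of tuning. We also describe the consequences for vacuum stability.

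## 1 Introduction

The Higgs boson is light, and the LHC has found no particles that would explain why. The Wilsonian effective action makes this problem quantitative. One fixes the action at a scale $\Lambda$, integrates out the modes below it, and asks how strongly the vacuum expectation value $v$ responds to the initial couplings [1].

Krajewski and Lalak [2,3] did this for a Yukawa model with a sharp cutoff and a quartic truncation of the potential. They integrated the flow numerically and fitted the fine-tuning measure by $\Lambda^p$, with $p=2.19\pm0.02$. They also stressed that firm conclusions about the vacuum require all powers of the scalar field. The analysis has since been extended to the Standard Model [4,5]. The recent study [5] is again numerical and sets higher dimension operators aside. Such operators are known to affect vacuum stability [6–9], and their possible role in naturalness has been discussed in [10].

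Near the Gaussian fixed point, perturbation theory predicts a quadratic law with logarithmic corrections [11,12]. Corrections of this kind have been proved for weakly coupled scalar lattice models, approached from the symmetric phase [13,14]. These results do not say what happens in the broken phase of a Yukawa model whose bare potential is far from Gaussian.

We answer this question for the flow of the full potential. The value of $\sigma$ agrees with what one-loop running suggests. What is new, to our knowledge, is a proof of the law, with matching bounds, at any scalar coupling and uniformly over bare potentials. We do not assume that the flow comes near the Gaussian fixed point. This follows from the smallness of $v$ alone.

Section 2 defines the model and the approximation. Section 3 recasts the flow equation and bounds its solutions. Section 4 finds the form of every solution with a small $v$. The main results are Theorems 1 and 2 of Section 5. Vacuum stability is the subject of Section 6, and Section 7 concludes. The appendices contain the proofs of three lemmas and the construction of the solution.

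## 2 Basic features of the model

### 2.1 Couplings

The model contains a real scalar $\Phi$ and one Dirac fermion $\Psi$. At a scale $k\le\Lambda$ its Euclidean effective Lagrangian is taken to be

$$\mathcal L_k=\tfrac12Z_k(\partial\Phi)^2+U_k(\Phi)+Z_{\Psi,k}\,\overline\Psi\big(\gamma^\mu\partial_\mu+Y_kZ_k^{1/2}\Phi\big)\Psi ,\qquad Z_\Lambda=1. \tag{2.1}$$

Chiral parity makes $U_k$ even. The bare potential $U_\Lambda$ is any smooth even function which tends to $+\infty$ and satisfies $\inf(1+U_\Lambda''/\Lambda^2)>0$. The last condition says that the regulated propagator exists at the start of the flow.

### 2.2 Approximation

With the regulator of [15], the Wetterich equation [16] gives the standard flow [6]

$$k\partial_kU_k=\frac{k^4}{32\pi^2}\left[\frac{1-\eta/6}{1+U_k''/(Z_kk^2)}-\frac{4(1-\eta_\Psi/5)}{1+Y_k^2Z_k\Phi^2/k^2}\right], \tag{2.2}$$

where $\eta=-k\partial_k\ln Z_k$ and $\eta_\Psi=-k\partial_k\ln Z_{\Psi,k}$. Put $\tau=\ln(\Lambda^2/k^2)$ and $\alpha=Y_k^2/16\pi^2$, and let a dot denote $\partial_\tau$. We close (2.2) with the mass-independent one-loop running

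$$\dot\alpha=-5\alpha^2,\qquad \eta=4\alpha,\qquad \eta_\Psi=\alpha,\qquad 0<\alpha(0)\le\tfrac1{10}. \tag{2.3}$$

This allows $Y_\Lambda$ up to $3.97$. All our statements concern (2.2)–(2.3), and no further approximation is made.

### 2.3 Vacuum expectation value

As in [2], the vacuum is read off at a small scale $k_*>0$, with corresponding time $\tau_*$. We let $v$ be the largest global minimiser of $U_{k_*}$. For $v>0$ define

$$\xi(\tau)=8\pi Z_k^{1/2}v/k,\qquad \dot\xi=(\tfrac12+\alpha)\xi, \tag{2.4}$$

and let $T$ be the time at which $\xi=1$. If $v_R=Z_k^{1/2}v$ is evaluated at that time, then

$$e^T=(\Lambda/8\pi v_R)^2 .$$

So $T$ measures the hierarchy. We assume throughout that $T$ is large and that $\tau_*\ge T+\ln T$.

The letters $c,C$ denote positive constants which depend only on $Y_\Lambda$ and on any indicated parameters. They never depend on $T$ or $k_*$. We write $F\asymp F'$ for $c\le F/F'\le C$.

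## 3 Flow equations

### 3.1 Semilinear form

In the variables $\mu=8\pi Z_k^{1/2}\Phi/k$ and $u=64\pi^2U_k/k^4$, equation (2.2) reads, up to a field-independent term,

$$\dot u=2u-(\tfrac12+\alpha)\mu u'-\frac{D}{1+u''}-S(\mu),\qquad D=1-\tfrac23\alpha,\quad S=\frac{(1-\alpha/5)\,\alpha\mu^2}{1+\alpha\mu^2/4}. \tag{3.1}$$

We apply the Legendre transformation that Morris used for the scalar theory [17]:

$$V(\tau,x)=\min_\mu\big[u(\tau,\mu)+\tfrac12(x-\mu)^2\big].$$

The functions $V$ and $u$ have the same global minimisers. Write $f=V'$. The minimising field is $\mu=x-f$, and

$$\theta:=\mu'=1-f'=\frac1{1+u''}>0 .$$

After a field-independent shift of $V$, (3.1) becomes

$$\dot V=DV''-(\tfrac12+\alpha)xV'+2V-\mathcal N,\qquad \mathcal N=(\tfrac12-\alpha)f^2+S(\mu)\ge0. \tag{3.2}$$

Appendix A shows that the solution exists for all $\tau$. With $H=(\frac12-\alpha)\mu^2+S$ we have the elementary bounds

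$$0\le S\le\min(4,\alpha\mu^2),\qquad 0\le S'/\mu\le2\alpha,\qquad |S'|\le1,\qquad 1-\tfrac52\alpha\le H''\le 1 .$$

A variation $z=\delta V$ and its derivative $w=z'$ obey

$$\dot z=Dz''+bz'+2z,\qquad \dot w=Dw''+bw'+(\tfrac12+\alpha+H''\theta)w, \tag{3.3}$$

where

$$b=-(\tfrac12+\alpha)x-(1-2\alpha)f+S'(\mu)=-(\tfrac32-\alpha)x+H'(\mu).$$

### 3.2 Bounds imposed by the vacuum

Let $x_*\ge0$ be a global minimiser of $V(\tau_*,\cdot)$, and let $\xi$ solve the differential equation in (2.4) with $\xi(\tau_*)=x_*$. Unless stated otherwise, $x_*$ is the minimiser corresponding to $v$. Equation (3.2) allows us to add a multiple of $e^{2\tau}$ to $V$, and we use this to set $V(\tau_*,x_*)=0$.

We carry information from the vacuum to higher scales along a diffusion, as is done for the Polchinski equation in [18]. Let $X_\tau$ start at $X_{\tau_*}=x_*$ and run towards decreasing $\tau$ with generator $D\partial_x^2+b\partial_x$. Write $\mathbb EF$ for the mean of $F(\tau,X_\tau)$. Then

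$$\frac{d}{d\tau}\mathbb EF=-\mathbb E\,\mathcal GF,\qquad \mathcal G=D\partial_x^2+b\partial_x-\partial_\tau .$$

The drift is odd, so paths which have reached $0$ contribute nothing to the mean of an odd function. For odd $F$ we therefore have $\mathbb EF=\int_0^\infty F\,d\nu_\tau$, where $\nu_\tau\ge0$ is the law of the process killed at $0$.

**Lemma 1.** Let $\beta=1/1350$ and $0\le\tau\le\tau_*$. Parts (a)–(c) hold for any global minimiser $x_*\ge0$.

(a) $V\ge-\frac12$ and $\mathbb E\,e^{3\beta(X-\xi)^2}\le C$.

(b) If $\xi(\tau)\le R$, then $V\le x^2+C_R$ and $|f|\le C_R(1+|x|)$. If also $\tau\ge1$, each derivative of $f$ is bounded by a polynomial which does not depend on the bare potential.

(c) $\mathbb E\mu=\xi$, $\;0\le\mathbb Ef\le3\alpha\xi$ and $\mathbb Ef'\ge-\alpha$. Moreover $q=1/\mathbb E\theta-1$ and $N=\operatorname{Var}\theta/(\mathbb E\theta)^2$ satisfy

$$\dot q\le(1-2\alpha)q+\tfrac12\alpha-\tfrac34N,\qquad \tfrac34\int_\tau^{\tau_*}e^{-(s-\tau)}N\,ds\le q+\tfrac58\alpha. \tag{3.4}$$

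(d) For $1\le\tau\le T$ we have $\mathbb E[Xe^{\beta X^2}]\le C\xi$.

The proof is in Appendix B. Part (c) implies $\xi\le\mathbb EX\le(1+3\alpha)\xi$.

## 4 Solutions of the RGE

We use the two norms

$$\|F\|=\sup_x e^{-\beta x^2}|F|,\qquad \|F\|_+=\sum_{j=0}^4\sup_x e^{-\beta x^2/8}|\partial_x^jF| .$$

The next lemma says that a small $v$ forces the flow close to the Gaussian fixed point, except for bounded intervals at the two ends.

**Lemma 2.** For every $\delta>0$ there is $T_0$, independent of the bare potential, such that $\|f\|\le\delta$ for $T_0\le\tau\le T-T_0$.

The flow also improves the weaker norm to the stronger one.

**Lemma 3.** Fix a sufficiently large integer $s_0$. If $s_0\le s\le2s_0$, $s\le\tau\le\tau_*$ and $\xi(\tau)\le R$, then

$$\|f(\tau)\|_+\le C_R\big(\|f(\tau-s)\|+\alpha(\tau)\big),\qquad \|w(\tau)\|_+\le C_R\min\big(\|z(\tau-s)\|,\|w(\tau-s)\|\big).$$

These lemmas are proved in Appendices C and D. We now expand in Hermite modes, following a strategy developed for blow-up in nonlinear heat equations [19–21].

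Let $\gamma$ be the centred Gaussian measure of variance 2, and let $\mathcal L=\partial_x^2-\frac x2\partial_x+\frac32$. The odd eigenfunctions of $\mathcal L$ in $L^2(\gamma)$ are $x$, $h=x^3-6x$, $h_5=x^5-20x^3+60x,\dots$, with eigenvalues $1,0,-1,\dots$. Decompose

$$f=ax+gh+f_-,\qquad f_-\perp x,h .$$

Differentiating (3.2) gives exactly

$$\dot f=\mathcal Lf-2\alpha x+Q,\qquad Q=-ff'+\alpha(xf)'-\tfrac23\alpha f''-K(\mu)\theta, \tag{4.1}$$

where

$$K=H'-\mu=-\alpha^2(\mu^3+\tfrac25\mu)+O\big(\alpha^3(1+|\mu|^5)\big).$$

We shall need the identities $hh'=3h_5+36h+72x$ and $(xh)'=4h+12x$.

**Proposition 1.** Let $\rho=(1+\sqrt{145})/72$. There is a constant $\tau_0$ with the following property. For each $R\ge1$ and all $T\ge C_R$, whenever $\tau\ge\tau_0$ and $\xi(\tau)\le R$,

$$\|f\|_+\le C_R\alpha,\qquad |g-\rho\alpha|+\|f_-\|+\|f_-'\|\le C_R\alpha^{3/2},$$

$$|a-2\alpha|\le C_R\big(\alpha^2+\alpha e^{-(T-\tau)/2}\big).$$

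*Proof.* Take a small $\delta$, take $T_0$ from Lemma 2, and put $T_1=T-T_0$. Enlarge $T_0$ so that $T_0\ge s_0$, $\alpha(T_0)\le\delta$ and $e^{-\tau/30}\le\alpha^2$ for $\tau\ge T_0$. In steps 1–3 we work at $\tau\le T_1$, and the constants do not depend on $\delta$.

*Step 1: the modes.* Define

$$m(\tau)=\sup_{T_0\le s\le\tau}e^{-(\tau-s)/10}\big(\|f(s)\|+\alpha(s)\big)\le2\delta .$$

For $\tau\ge T_0+s_0$, Lemma 3 gives $\|f\|_+\le Cm$, and so $\|Q\|\le Cm^2$. Duhamel's formula and the decay bound (D.1) give $\|f_-\|\le Cm^2$ for $\tau\ge2T_0$. Interpolation with $\|f_-''\|\le Cm$ gives $\|f_-'\|\le Cm^{3/2}$.

Project (4.1) on $x$ and $h$, integrating by parts to remove derivatives from $f_-$. The result is

$$\dot a=a-2\alpha+O(m^2),\qquad \dot g=-36g^2-4ag+4\alpha g+\alpha^2+O(m^3). \tag{4.2}$$

*Step 2: the vacuum controls the mass mode.* Put $\ell=|g|+\alpha$. Insert the decomposition of $f$ into $0\le\mathbb Ef\le3\alpha\xi$. By Lemma 1(d), $|\mathbb Eh|\le C\xi$ and $|\mathbb Ef_-|\le Cm^{3/2}\xi$. Since $\mathbb EX\ge\xi$, we obtain $|a|\le C(\ell+m^{3/2})$. Hence

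$$\|f\|+\alpha\le C\ell+C\delta^{1/2}m\qquad(\tau\ge2T_0).$$

For $2T_0\le s\le\tau$ we have $m(s)\le e^{(\tau-s)/10}m(\tau)$. Also $|\dot\ell|\le Cm^2$, so

$$\ell(s)\le\ell(\tau)+C\delta e^{(\tau-s)/10}m(\tau).$$

If $\tau\ge3T_0$, the times $s\le2T_0$ contribute at most $\alpha(\tau)$ to the supremum defining $m$. Therefore $m\le C\ell+C\delta^{1/2}m$, and $m\le C\ell$ for small $\delta$.

It follows that $|\dot\ell|\le C\ell^2\le\ell/10$. Integrating the first equation of (4.2) backwards from $T_1$ now gives

$$|a-2\alpha|\le C\ell^2+C\ell e^{-(T_1-\tau)/2}\qquad(3T_0\le\tau\le T_1). \tag{4.3}$$

*Step 3: the vacuum excludes a negative quartic mode.* The operator $D\partial_x^2-(\frac12+\alpha)x\partial_x$ generates a Gaussian process $\zeta_s$, which we run from $T_1$ down to $\tau$. Choose its starting point $x_1$ so that $\zeta_\tau$ has mean $y$. Its variance never exceeds 2, and we call its final value $\varsigma$. Duhamel's formula for (3.2) is

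$$\langle V(\tau,\zeta_\tau)\rangle=e^{-2(T_1-\tau)}V(T_1,x_1)+\int_\tau^{T_1}e^{-2(s-\tau)}\langle\mathcal N(s,\zeta_s)\rangle\,ds .$$

For every $y$ the right side is at least $-\frac12e^{-2(T_1-\tau)}$. For $y=0$ it is at most $C(\alpha+\ell^2+e^{-2(T_1-\tau)})$. Subtracting the two cases gives

$$\tfrac12ay^2+g\big[\tfrac14y^4+\tfrac32(\varsigma-2)y^2\big]\ge-C\alpha-C_y\ell^2-Ce^{-2(T_1-\tau)} .$$

The bracket is at least $y^4/8$ when $y^2\ge24$. Together with (4.3) this yields

$$g\ge-C\alpha/y^2-C_y\big(\ell^2+e^{-(T_1-\tau)/2}\big).$$

Choose $y$ so that $C/y^2\le1/40$, and then $\delta$ so that $C_y\ell\le1/100$. For large $T$ we conclude that $g\ge-\alpha/20$ on $[3T_0,T_2]$, where $T_2=T_1-4\ln T$.

*Step 4: attraction to a fixed ratio.* By (4.2) and (4.3), on this interval $r=g/\alpha$ obeys

$$\dot r=-36\alpha(r-\rho)(r-\rho_-)+O\big(\alpha(1+r^2)(\ell+T^{-2})\big),\qquad \rho_-=\frac{1-\sqrt{145}}{72}.$$

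Fix $\delta$ so small that $\dot r<0$ for $r\ge1$. Then $r$ is bounded, and so $\ell\le C\alpha$. For $r\ge-1/20$ we have $36(r-\rho_-)>3$. Thus

$$\frac d{d\tau}|r-\rho|\le-3\alpha|r-\rho|+C\alpha^2 .$$

A large multiple of $\alpha^{1/2}$ is a supersolution of this inequality, so $|r-\rho|\le C\alpha^{1/2}$.

On $[T_2,T_1]$ the bound $|\dot\ell|\le C\ell^2$ keeps $\ell\le C\alpha$, and both $g$ and $\alpha$ change by $O(T^{-2}\ln T)$. The interval from $T_1$ to the time when $\xi=R$ has bounded length. On it Lemma 3 gives $\|f\|_+\le C_R\alpha$. Hence $\|Q\|\le C_R\alpha^2$, and all the stated estimates persist. ∎

## 5 Fine-tuning

Let $c_n$ be the coefficient of $\Lambda^{4-2n}\Phi^{2n}/(2n)!$ in the bare potential. Thus $c_1=\Omega^2=M^2/\Lambda^2$, and $c_2=\lambda$ is the quartic coupling. The measure used in [2] is

$$\Delta_{c_n}=\frac{\partial\ln v^2}{\partial\ln c_n^2},$$

and the total $\Delta$ is the root of the sum of squares over all couplings. Replacing $v$ by $v_R$ changes these quantities only by a factor $1+2\alpha(T)$.

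Let $v(\varepsilon)$ be the vacuum expectation value after the shift $c_n\to c_n+\varepsilon$, with $\varepsilon\ge0$. Choose $L$ such that

$$L^{-1}\le1+U_\Lambda''(\Phi)/\Lambda^2\le L\qquad\text{for }|\Phi|\le\Lambda/8\pi. \tag{5.1}$$

Every allowed bare potential has such an $L$. In this section the constants, and the threshold for $T$ to be large, may depend on $Y_\Lambda$, $L$ and $n$ only.

**Theorem 1.** For every $n\ge1$ the function $v(\varepsilon)$ is non-increasing. For large $T$,

$$\liminf_{\varepsilon\downarrow0}\frac{v-v(\varepsilon)}{\varepsilon v}\ \ge\ c\,e^TT^\sigma,\qquad \sigma=\frac{17-\sqrt{145}}{30}. \tag{5.2}$$

In particular,

$$\Delta\ge|\Delta_{c_n}|\ge c\,|c_n|\,(\Lambda/v_R)^2[\ln(\Lambda/v_R)]^\sigma .$$

Setting the bare mass to zero therefore does not remove the tuning. It reappears in every non-zero coefficient of the potential.

**Theorem 2.** Let $n=1$ and $\tau_*\ge T+2\ln T$. For large $T$, the shift $\varepsilon_{1/2}=\sup\{\varepsilon:v(\varepsilon)\ge v/2\}$ satisfies

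$$\varepsilon_{1/2}\asymp e^{-T}T^{-\sigma}. \tag{5.3}$$

The sensitivity is a product of two factors. The scales above $v_R$ give $e^TT^{\sigma-1}$, and the scales below $v_R$ give $T$.

### 5.1 Scales above the vacuum expectation value

The variation $z=\partial_\varepsilon V$ starts from a positive multiple of $\mu(0,x)^{2n}$. It remains strictly increasing in $|x|$, so $w>0$ for $x>0$ (Appendix A). Write $w=Ax+w_\perp$ with $w_\perp\perp x$.

**Proposition 2.** There is a constant $\tau_1$ such that, for $T\ge C_R$, $\tau\ge\tau_1$ and $\xi(\tau)\le R$,

$$c_R\le\frac{A}{e^\tau\tau^{\sigma-1}}\le C_R,\qquad \|w_\perp\|\le C_R\,\alpha A .$$

*Proof.* Equation (3.3) can be written as

$$\dot w=\mathcal Lw+Bw,\qquad Bw=\big((\alpha x-f+K)w\big)'-\tfrac23\alpha w''.$$

By Proposition 1, $\|Bw\|\le C\alpha\|w\|_+$ for $\tau\ge\tau_0$. Put $W_j=\|w(js_0)\|$. Lemmas 1(b) and 3 give $W_j\le C^j$ for $j\ge1$.

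We first need a crude lower bound. By (5.1), $w(0,x)\ge c$ on $[1/2L,1/L]$. For $x>0$ we have $\dot w\ge Dw''+bw'$, and $b$ is bounded on $[0,3]$. A diffusion with bounded drift moves in unit time from $[1,2]$ into any fixed subinterval of $(0,3)$, without leaving $(0,3)$, with probability bounded below. Hence $W_j\ge ce^{-C_0j}$ for some constant $C_0$.

Given $j_0$, these two bounds imply that $W_j\ge e^{-C_0-1}W_{j-1}$ for some $j$ with $j_0<j\le C_{j_0}$. At this time Lemma 3 gives $\|w\|_+\le C\|w\|$, with $C$ independent of $j_0$.

The odd functions which are non-negative for $x>0$ and satisfy $\|F\|=1$, $\|F\|_+\le C$ form a precompact set in $\|\cdot\|$. Their components along $x$ are therefore bounded below. Use a subscript $j$ for values at $js_0$, and put $t_j=\|w_{\perp,j}\|/A_j$. We have shown that

$$t_j\le C_1,\qquad W_{j-1}\le(C_1+\|x\|)A_j, \tag{5.4}$$

with $C_1$ independent of $j_0$.

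On $[js_0,(j+1)s_0]$, Lemma 3 gives $\|w\|_+\le CW_{j-1}$. By (D.1) we may take $s_0$ so large that $e^{s_0\mathcal L}$ has norm at most $e^{s_0}/4$ on odd functions orthogonal to $x$. If $j_0$ is large, Duhamel's formula then gives

$$A_{j+1}\ge\tfrac12e^{s_0}A_j,\qquad t_{j+1}\le\tfrac12t_j+C\alpha_j .$$

So (5.4) propagates to all later $j$, and $t_j\le C\alpha_j$. The same formula gives $\|w_\perp\|\le C\alpha A$ at intermediate times.

Finally project on $x$ and use Proposition 1:

$$\frac{\dot A}{A}=1+2\alpha-2a-12g+O(\alpha^{3/2})=1-(2+12\rho)\alpha+O\big(\alpha^{3/2}+\alpha e^{-(T-\tau)/2}\big).$$

The error has a bounded integral. Also $\int^\tau\alpha=\frac15\ln\tau+O(1)$ and $(2+12\rho)/5=1-\sigma$. ∎

### 5.2 Scales below the vacuum expectation value

*Proof of Theorem 1.* Since $z$ increases strictly with $|x|$, increasing $\varepsilon$ can only move global minimisers towards the origin. If $v(\varepsilon)$ jumps at $\varepsilon=0$, the left side of (5.2) is infinite. Otherwise the stationarity condition $f=0$, together with $f'\le1$, gives

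$$x_*-x_*(\varepsilon)\ge\varepsilon\,w(\tau_*,x_*)+o(\varepsilon).$$

It remains to bound $w(\tau_*,x_*)/x_*$. Apply the Feynman–Kac inequality to the positive solution $w/\xi$ on the half-line. By (3.3),

$$\frac{w(\tau_*,x_*)}{x_*}\ge\mathbb E\Big[e^{\int_T^{\tau_*}H''\theta\,d\tau}\,w(T,X_T);\ X\text{ has not reached }0\Big]. \tag{5.5}$$

Let $I=\int_T^{T+\ln T}\theta(\tau,X_\tau)\,d\tau$. Since $\alpha\le1/5T$ for $\tau\ge T$, the exponent in (5.5) is at least $(1-1/2T)I$.

Proposition 1 and Lemma 1(a) give $q(T)\le C/T$. From (3.4) we get

$$\mathbb E\theta(T+s)\ge1-q(T+s)\ge1-Ce^s/T,\qquad \int_0^{\ln T}e^{-s}N(T+s)\,ds\le C/T .$$

The first bound gives $\mathbb EI\ge\ln T-C$. The second, with $\mathbb E\theta\le2$, gives

$$(\operatorname{Var}I)^{1/2}\le2\int_0^{\ln T}N^{1/2}ds\le2\Big(\int_0^{\ln T}e^{-s}N\,ds\Big)^{1/2}T^{1/2}\le C .$$

Next, $\int\mu\,d\nu_T=1$ and $\mu\le Cx$. By Lemma 1(d) there are constants $0<r_1<r_2$ with $\nu_T([r_1,r_2])\ge c$. By Chebyshev's inequality, at least half of this probability is carried by paths with $I\ge\ln T-C$.

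On $[r_1,r_2]$, Proposition 2 gives $w(T,x)\ge ce^TT^{\sigma-1}$. The right side of (5.5) is therefore at least $cT\cdot e^TT^{\sigma-1}$. ∎

### 5.3 Sharpness

*Proof of Theorem 2.* For $\varepsilon<\min(\varepsilon_{1/2},1)$, the hierarchy parameter lies in $[T,T+2\ln2]$ and (5.1) holds with $L+1$. Integrating (5.2) for the monotone function $v(\varepsilon)$ gives $\varepsilon_{1/2}\le Ce^{-T}T^{-\sigma}$.

For the lower bound, fix a large $R$ and the time $\tau_R$ at which the unperturbed $\xi$ equals $R$. Both propositions apply at $\tau_R$ for all $\varepsilon\in[0,\varepsilon_{1/2}]$. We compare the mass modes $a(\varepsilon)$ at this time.

At $\varepsilon=0$, Lemma 1 gives $\mathbb Ef\le3\alpha R$ and $\mathbb Eh=R^3+O(R^2)$. Hence

$$a(0)\le-\rho\alpha(R^2-CR)+C_R\alpha^{3/2}.$$

At $\varepsilon=\varepsilon_{1/2}$, the limit of $v(\varepsilon)$ from the right is a global minimiser not larger than $v/2$. Start the diffusion at that minimiser. Then $\mathbb EX^2\le R^2/4+CR$, and $\mathbb Ef'\ge-\alpha$ gives

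$$a(\varepsilon_{1/2})\ge-\rho\alpha(\tfrac34R^2+CR)-C_R\alpha^{3/2}.$$

In both lines $C$ is independent of $R$. Choosing first $R$ and then $T$ large, we find $a(\varepsilon_{1/2})-a(0)\ge c/T$. On the other hand, $da/d\varepsilon=A(\tau_R)\le Ce^TT^{\sigma-1}$. Thus $\varepsilon_{1/2}\ge ce^{-T}T^{-\sigma}$. ∎

The estimates are uniform in $k_*$, so they survive the removal of the infrared scale. Regard $v$ as a monotone function of $\Omega^2$ and take any pointwise limit along a sequence $k_*\to0$. Such limits exist by Helly's theorem. Let $\Omega^2_{cr}$ be the supremum of the values of $\Omega^2$ at which the limit is positive.

**Corollary.** If the limiting $v$ is positive and $T$ is large, then

$$v_R^2\asymp\Lambda^2\,(\Omega_{cr}^2-\Omega^2)\,\big|\ln(\Omega_{cr}^2-\Omega^2)\big|^{\sigma}. \tag{5.6}$$

*Proof.* Theorem 2 gives $\Omega^2_{cr}-\Omega^2\ge ce^{-T}T^{-\sigma}$. By Theorem 1, the range of $\varepsilon$ in which $v(\varepsilon)>0$ and $T(\varepsilon)+\ln T(\varepsilon)\le\tau_*$ has length at most

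$$C\int_T^\infty e^{-t}t^{-\sigma}dt\le Ce^{-T}T^{-\sigma}.$$

Beyond that range $v(\varepsilon)\to0$ as $k_*\to0$. So $\Omega^2_{cr}-\Omega^2\asymp e^{-T}T^{-\sigma}$, which is (5.6). ∎

At fixed $Y_\Lambda$ the power is thus exactly 2. The value $2.19$ of [2] was fitted over three decades, along a trajectory on which the bare couplings also change with $\Lambda$. It should be read as an effective slope, and we do not attempt to reproduce it.

## 6 Vacuum stability

Proposition 1 also fixes the running quartic coupling $\lambda_k=U_k''''(0)/Z_k^2$. We have

$$\lambda_k=64\pi^2f'''(0)/\theta(0)^4 .$$

Interpolating between the bounds on $\|f_-\|$ and $\|f\|_+$ gives $f'''(0)=6\rho\alpha+O(\alpha^{9/8})$. Therefore

$$\frac{\lambda_k}{Y_k^2}=\frac{1+\sqrt{145}}3+O(\alpha^{1/8})\qquad(\tau_0\le\tau\le T). \tag{6.1}$$

This is the infrared fixed ratio of Pendleton–Ross type [22], here reached from an arbitrary bare potential. In particular, if the light minimum is the global one, a negative $\lambda_k$ such as that seen in [2] can occur for $k\ge8\pi v_R$ only within a bounded factor of the cutoff.

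It remains to check that light global minima exist, so that the theorems are not empty. Take the quartic bare potential with $\lambda>0$ and $\Omega^2>-1$. The function $P=\mu-x\theta$ vanishes at $x=0$ and is initially positive for $x>0$. It obeys

$$\dot P=DP''+\Big(b-\frac{2D}x\Big)P'+\big(\tfrac12+\alpha+H''\theta\big)P+\theta\,(H'-\mu H'').$$

The last term is non-negative because $H'/\mu$ decreases for $\mu>0$. On bounded time intervals $\theta=O(1+x^2)$, so the maximum principle applies and gives $P>0$. Hence $\mu/x$ decreases strictly, and $f=x(1-\mu/x)$ has at most one positive zero. The potential thus has a single minimum on $\Phi\ge0$ at every scale, and $v$ depends continuously on $\Omega^2$.

Positivity of $P$ gives $\theta''(0)\le0$. By (B.2), $\dot\theta\le-\frac45\theta+\theta^2$ at the origin. For $\Omega^2=1$ this keeps $\theta(0)\le\frac12$, so $v=0$.

For $\Omega^2=-\frac12$ the initial depth $V(0)-\min V$ is proportional to $1/\lambda$. Lemma 1 bounds this depth whenever $\xi(0)\le1$. So for $\lambda$ below a fixed constant we have $v>\Lambda/8\pi$. By continuity every large value of $T$ occurs.

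## 7 Conclusions

We have found the asymptotic fine-tuning of the Yukawa model with all powers of the scalar field kept in the Wilsonian potential. The sensitivity of $v$ to each bare scalar coupling is at least of order $(\Lambda/v_R)^2[\ln(\Lambda/v_R)]^\sigma$. The admissible window for the bare mass has exactly the inverse order. The bare potential affects the position of the critical point, but it enters the bounds only through the local constant $L$.

The result has definite limits. It concerns the flow (2.2)–(2.3), which omits higher-derivative operators, field-dependent Yukawa couplings and the feedback of the potential on $Y_k$ and $Z_k$. The constants are not explicit, because Lemma 2 uses compactness. Sharpness is proved for a finite change of $v$ and not for the derivative, which can be infinite at a first-order transition. We have not estimated the sensitivity to $Y_\Lambda$, which can only increase $\Delta$.

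Within this setting, a solution of the hierarchy problem has to change something other than the shape of the scalar potential, for example the anomalous dimensions, as considered in [5].

## Appendix A: Existence of the flow

Up to a field-independent term, the convex function $\psi=x^2/2-V$ obeys

$$\dot\psi=D\psi''-(\tfrac32-\alpha)x\psi'+2\psi+H(\psi').$$

Since $H$ is convex, the solution with Lipschitz convex data is the value function of a stochastic control problem with linear dynamics [23]. It is a supremum of convex functions, and hence convex.

Approximate $\psi(0,\cdot)$ from below by such data. The solutions increase and are bounded by a supersolution of the form $x^2/2+C(\tau)$. Interior estimates give a smooth convex limit, and the strong maximum principle gives $\theta>0$. Affine data stay affine, and comparison with them shows that $\mu$ maps onto $\mathbb R$. The Legendre transformation can therefore be inverted to give $U_k$. This is the solution meant throughout.

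Convexity and quadratic growth imply that $f$ and $b$ grow at most linearly. Differences of solutions then obey linear parabolic equations with linearly growing drift. For these we use the standard maximum principle and interior estimates [24], the latter on cylinders of width $1/(1+|x|)$. They give uniqueness in this class, polynomial bounds on derivatives, and differentiability in $\varepsilon$.

For the diffusion started at $(\tau,x)$ we have $z(\tau,x)=e^{2\tau}\mathbb Ez(0,X_0)$. The one-dimensional process $|X|$ preserves the order of starting points. So $w\ge0$ for $x>0$, and the strong maximum principle makes the inequality strict.

The inequality for $\mathcal GV$ in Appendix B gives $V(\tau,x)\ge e^{2\tau}\mathbb EV(0,X_0)-C(\tau)$. Thus $V\to\infty$ at large $|x|$, and global minimisers exist.

## Appendix B: Proof of Lemma 1

*Part (a).* Along a curve $\dot x=(\frac12+\alpha)x$, equation (3.2) and $V''\le1$ give $dV/d\tau\le1+2V$. So $(V+\frac12)e^{-2\tau}$ does not increase. It is positive at $\tau_*$, and hence at all earlier times.

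Direct calculation gives

$$\mathcal GV=-2V-(\tfrac12-\alpha)f^2+S+S'f\le-2V-\tfrac13f^2+C,$$

$$\mathcal G(x-\xi)^2\le-\tfrac12(x-\xi)^2+4f^2+C .$$

Let $G=(x-\xi)^2+15(V+\frac12)\ge0$. Then $\mathcal GG\le-\frac12G-f^2+C$ and $G'^2\le8G+450f^2$. Consequently

$$\mathcal Ge^{\kappa G}\le\kappa(C-\tfrac14G)e^{\kappa G}\qquad(0<\kappa\le3\beta=1/450). \tag{B.1}$$

For $\kappa=3\beta$ the right side is at most $C-e^{\kappa G}$. Since $G=15/2$ at the starting point, $\mathbb Ee^{3\beta G}\le C$. The calculation leading to (B.1) is equally valid for $G_0=x^2+15(V+\frac12)$.

*Part (b).* At each time there is a point where $G\le C$. The bounds $V\ge-\frac12$ and $V''\le1$ imply $f^2\le2(V+\frac12)$. So $(V+\frac12)^{1/2}$ has Lipschitz constant $2^{-1/2}$. This gives the bounds on $V$ and $f$, and interior estimates give the rest.

*Part (c).* Differentiating (3.2) gives

$$\mathcal G\mu=-(\tfrac12+\alpha)\mu,\qquad \mathcal Gf=-(\tfrac32-\alpha)f+S',\qquad \mathcal G\theta=(1-2\alpha)\theta-H''\theta^2. \tag{B.2}$$

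At the starting point $\mu=x_*$, $f=0$ and $\theta\le1$. The first identity gives $\mathbb E\mu=\xi$.

Positivity of $\nu_\tau$ gives $0\le\mathbb ES'\le2\alpha\xi$. Since $\alpha$ decreases, integrating the second identity gives $0\le\mathbb Ef\le2\alpha\xi/(1-2\alpha)\le3\alpha\xi$.

The third identity gives

$$\dot q\le(1-2\alpha)(1+q)-(1-\tfrac52\alpha)(1+N),$$

which implies the first inequality in (3.4). Integrating it with $q(\tau_*)\ge0$ gives the second. In particular $q\ge-\frac58\alpha$, so $\mathbb E\theta\le1+\alpha$. This is the analogue here of the infrared bound of [25].

*Part (d).* For $1\le\tau\le T$ and $x>0$, part (b) and oddness give $|b|+|G_0'|\le Cx$. By (B.1), the function $F=xe^{\beta G_0}$ satisfies

$$\mathcal GF\le(C-\tfrac14\beta G_0)F\le Cx-F .$$

At $\tau=T$ we have $F\le Ce^{3\beta G}$. Applying the inequality to the killed process gives

$$\int F\,d\nu_\tau\le Ce^{-(T-\tau)}+C\int_\tau^Te^{-(s-\tau)}\xi(s)\,ds .$$

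This is at most $C\xi(\tau)$, because $\dot\xi\le\frac35\xi$. ∎

## Appendix C: Proof of Lemma 2

By Lemma 1(d) there is $R_0$ such that $\int_0^{R_0}\mu\,d\nu_\tau\ge\xi/2$. Since $\int x\,d\nu_\tau\le2\xi$, it follows that

$$\sup_{0<x\le R_0}\mu/x\ge\tfrac14\qquad(1\le\tau\le T). \tag{C.1}$$

Suppose the lemma fails. Then there are solutions and times $\tau_j$ with $\tau_j\to\infty$, $T_j-\tau_j\to\infty$ and $\|f(\tau_j)\|>\delta$. Shift $\tau_j$ to zero and use Lemma 1(b) to pass to a limit. The limit solves (3.2) with $\alpha=0$ for all real $\tau$. It satisfies $V\ge-\frac12$, the bounds of Lemma 1(b), and (C.1), and it has $f\not\equiv0$.

At $\alpha=0$ the equation is a gradient flow, as observed by Zumbach [26]. For $y=e^{-V/2}$ it reads $\dot y=y''-\frac x2y'+2y\ln y$, and

$$\frac d{d\tau}\int\big(\tfrac12y'^2-y^2\ln y+\tfrac12y^2\big)d\gamma=-\int\dot y^2d\gamma .$$

This functional is bounded along our solution, so all limit points as $\tau\to\pm\infty$ are stationary. We show below that $V=0$ is the only stationary solution with these bounds. The functional then has equal limits at both ends. The solution is therefore stationary and vanishes, which is a contradiction.

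Fixed points of this equation were studied by Felder [27]. For completeness we prove the statement needed. A stationary solution obeys

$$\theta'+(\mu-\tfrac32x)\theta+\tfrac12\mu=0,$$

with $\theta\ge0$, and $\mu\not\equiv0$ by (C.1). Integration gives, for $x\ge0$,

$$\theta(x)\ge\tfrac12\int_x^\infty\mu(t)\,e^{-3(t^2-x^2)/4}dt>0 .$$

Hence $\theta\ge c\mu/x$ for $x\ge1$, and $\mu$ grows at least like a power of $x$. So $u(\mu)$ is defined on all of $\mathbb R$, and $p=(\mu^{-1}\partial_\mu)^2u$ is polynomially bounded.

Apply $(\mu^{-1}\partial_\mu)^2$ to the stationary form of (3.1). With primes now denoting $\partial_\mu$, the result is

$$\big(\mu^4e^{-J/2}p'\big)'=2\theta\mu^4e^{-J/2}(3p+\mu p')^2,\qquad J(\mu)=\int_0^\mu t\,\theta^{-2}dt .$$

Since $dx/d\mu=1/\theta$, the Cauchy–Schwarz inequality gives $(x(\mu)-x(1))^2\le J\ln\mu$. Also $\mu\le C(1+x)$. Therefore $J\ge c\mu^2/\ln\mu$ for large $\mu$.

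If $3p+\mu p'=u'''/\mu$ did not vanish identically, $p'$ would eventually exceed a positive multiple of $\mu^{-4}e^{J/2}$. This contradicts the polynomial bound on $p$. So $\theta$ is constant, and the stationary equation gives $\theta=1$. Then $f=0$ and $V=0$. ∎

## Appendix D: Smoothing estimates

By Mehler's formula, $e^{s\mathcal L}$ is bounded in $\|\cdot\|$ on bounded time intervals. For a sufficiently large fixed $s$ it maps $L^2(\gamma)$ boundedly into that space. Also $\|F\|_{L^2(\gamma)}\le C\|F\|$. The spectrum of $\mathcal L$ then gives, for odd $F$,

$$\|e^{s\mathcal L}F\|\le C\|F\|\quad(F\perp x),\qquad \|e^{s\mathcal L}F\|\le Ce^{-s}\|F\|\quad(F\perp x,h). \tag{D.1}$$

*Proof of Lemma 3.* Let $t$ be the time elapsed since $\tau-s$, and put $\kappa(t)=\beta e^{-t/4}$. By (B.1), $\exp(\kappa(t)G_0+Ct)$ is a supersolution of the equation for $z$ in (3.3). Moreover $x^2\le G_0\le16x^2+C_R$. Take $s_0$ so large that $16e^{-(s_0-1)/4}\le1/10$. The maximum principle gives

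$$|z|\le C_R\|z(\tau-s)\|\,e^{\beta x^2/10}\qquad\text{on }[\tau-1,\tau].$$

Interior estimates bound the derivatives at the cost of polynomial factors, and the weight $e^{\beta x^2/8}$ absorbs these. We may first subtract from $z$ the solution $z(\tau-s,0)e^{2t}$, after which $\|z(\tau-s)\|\le C\|w(\tau-s)\|$. This proves both bounds on $w$.

For $f$, consider $\widetilde V=V-V(\tau-s,0)e^{2t}$, whose initial norm is at most $C\|f(\tau-s)\|$. Since $\mathcal N\ge0$, it is a subsolution of the linear part of (3.2). That equation has the supersolution $\exp(\kappa(t)x^2+Ct)$, which bounds $\widetilde V$ from above. In the other direction,

$$\big(\partial_\tau-D\partial_x^2-b\partial_x-2\big)\widetilde V=(\tfrac12-\alpha)f^2-S-S'f\ge-C_R\alpha(1+x^2).$$

So the supersolution built from $G_0$ bounds $-\widetilde V$ from above. Together these give

$$|\widetilde V|\le C_R\big(\|f(\tau-s)\|+\alpha\big)e^{\beta x^2/10}\qquad\text{on }[\tau-1,\tau].$$

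Finally read (3.2) as a linear equation for $\widetilde V$, with $f^2=f\widetilde V'$ and source $-S$. By Lemma 1(b), its coefficients and $S/\alpha$ have polynomially bounded derivatives. Interior estimates complete the proof. ∎
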